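\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{A formula for the coarse distance to convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dardennes, Gutt, Ramos and Zhang proved that dynamically convex toric domains in $\R^4$ can be arbitrarily far from convex domains in the coarse symplectic Banach--Mazur distance. We compute this distance for every such domain, with an error of at most $2$, from the volume and two ECH capacities. More generally, we show that ECH capacities decide all embedding problems between these domains up to a universal factor, and we identify the space they form up to an additive error. We also show that, for the fine symplectic Banach--Mazur distance, dynamically convex domains can be arbitrarily far from convex ones in every dimension $2n\ge4$.
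\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A smooth star-shaped domain in $\R^{2n}$ is \emph{dynamically convex} if every closed Reeb orbit on its boundary has Conley--Zehnder index at least $n+1$. Hofer, Wysocki and Zehnder \cite{HWZ} introduced this condition as a symplectically invariant consequence of strict convexity. Chaidez and Edtmair \cite{CE1,CE2} used the Ruelle invariant to show that such a domain need not be \emph{symplectically convex}, that is, symplectomorphic to a convex domain; see also \cite{DGZ}.

Write $\mathcal D_{2n}$ and $\mathcal C_{2n}$ for the dynamically convex and the symplectically convex domains. The gap between them is measured by the \emph{coarse distance} of Ostrover and Polterovich (see \cite{Usher}),
\[
d_c(U,V)=\inf\{\log\lambda\ge0\mid \lambda^{-1}U\hookrightarrow V\hookrightarrow\lambda U\}.
\]
The arrows are restrictions of symplectomorphisms of $\R^{2n}$, and $\lambda U$ is the Euclidean dilate, so capacities scale by $\lambda^2$. Put $d_c(U,\mathcal B)=\inf_{V\in\mathcal B}d_c(U,V)$ and $\sigma(\mathcal A,\mathcal B)=\sup_{U\in\mathcal A}d_c(U,\mathcal B)$.

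Dardennes, Gutt, Ramos and Zhang \cite{DGRZ} proved that $\sigma(\mathcal D_4,\mathcal C_4)=+\infty$. Cristofaro-Gardiner and Hind \cite{CGH} then found quasi-flats of every rank in $(\mathcal D_4,d_c)$. Both proofs apply ECH capacities to specially chosen toric domains. They leave open the following question.

\begin{question}\label{q}
How far is a given dynamically convex domain from the convex ones, and which invariants determine this distance?
\end{question}

We answer it for all toric domains in $\mathcal D_4$. Let $\mu(z_1,z_2)=(\pi|z_1|^2,\pi|z_2|^2)$. Call $\Omega\subset[0,\infty)^2$ a \emph{monotone region} if it is nonempty, bounded and relatively open, and if $p\in\Omega$ and $0\le q\le p$ (coordinatewise) imply $q\in\Omega$. Let $\mathcal M_4$ be the set of the \emph{monotone toric domains} $X_\Omega=\mu^{-1}(\Omega)$. By \cite[Proposition 1.8]{GHR}, a smooth star-shaped toric domain in $\R^4$ is dynamically convex exactly when it is strictly monotone. Thus the interiors of these domains form a $d_c$-dense subset of $\mathcal M_4$.

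Let $c_k$ be the $k$-th ECH capacity \cite{Hut11}. For a bounded star-shaped domain $X\subset\R^4$, set
\[
\nu=\left\lceil\frac{2\vol(X)}{c_1(X)^2}\right\rceil,\qquad
\beta(X)=\frac14\log\frac{\nu\,c_1(X)}{c_\nu(X)}.
\]

\begin{thm}\label{main}
For every $X\in\mathcal M_4$,
\[
\beta(X)-1\le d_c(X,\mathcal C_4)\le\beta(X)+2.
\]
The lower bound holds for every bounded star-shaped domain in $\R^4$.
\end{thm}

The examples in \cite{DGRZ} are given by $\Omega_p=\{x^p+y^p<1\}$. For them we obtain the exact rate of divergence.

\begin{cor}\label{cor-p}
As $p\to0$,
\[
d_c(X_{\Omega_p},\mathcal C_4)=\frac1{16}\log\frac1p-\frac18\log\log\frac1p+O(1).
\]
\end{cor}

This recovers $\sigma(\mathcal D_4,\mathcal C_4)=+\infty$. It also shows that the lower bound for $X_{\Omega_p}$ in \cite{DGRZ} is optimal up to an additive constant, including its $\log\log$ term.

Chaidez and Edtmair's criterion says that
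\[
c_{\rm CE}(X)=\frac{{\rm Ru}(\partial X)\,T_{\min}(\partial X)}{2\vol(X)}
\]
is bounded on smooth symplectically convex domains. Here ${\rm Ru}$ is the Ruelle invariant and $T_{\min}$ is the least action of a closed orbit. For general star-shaped domains, $c_{\rm CE}$ and $d_c$ behave independently \cite{DGRZ}. In our class the criterion has a coarse converse.

\begin{cor}\label{cor-CE}
Every dynamically convex toric domain $X\subset\R^4$ satisfies $d_c(X,\mathcal C_4)\le\frac14\log(1+c_{\rm CE}(X))+3$.
\end{cor}

\subsection{Coarse classification of monotone toric domains}
ECH capacities are sharp for embeddings of concave toric domains into convex toric domains \cite{CG}. They are not sharp within $\mathcal M_4$; see \cite{Hut11}, and \cite{HZh} for recent examples. The construction behind Theorem \ref{main} shows that they never miss by more than a universal factor.

\begin{thm}\label{sharp}
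Let $X,Y\in\mathcal M_4$. If $c_k(X)\le c_k(Y)$ for all $k$, then $X\hookrightarrow28\,Y$. Consequently, for all $X,Y\in\mathcal M_4$,
\[
0\le d_c(X,Y)-\frac12\sup_{k\ge1}\left|\log\frac{c_k(X)}{c_k(Y)}\right|\le\log28.
\]
\end{thm}

This determines the large-scale geometry of $\mathcal M_4$. Let $\mathcal F$ be the space of bounded, nondecreasing, $1$-Lipschitz functions $[0,\infty)\to\R$, with the uniform distance.

\begin{thm}\label{model}
There is an explicit map $\mathcal M_4\to\mathcal F$, $X\mapsto u_X$, such that
\[
\big|\,d_c(X,Y)-\|u_X-u_Y\|_\infty\big|\le\log10,
\]
and every element of $\mathcal F$ lies within $\frac12$ of its image. Moreover, every finite metric space embeds into $(\mathcal D_4,d_c)$ with additive error at most $4$.
\end{thm}

\subsection{Higher dimensions}
The \emph{fine} symplectic Banach--Mazur distance $d_{\rm SBM}\ge d_c$ adds an unknottedness condition \cite{GU,Usher}. In our normalization, $d_{\rm SBM}(U,V)<\log\lambda$ requires a symplectic image of $V$ to lie between $\lambda^{-1}U$ and $\lambda U$, and likewise with $U$ and $V$ exchanged.

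\begin{thm}\label{high}
For every $n\ge2$ and $\Lambda>1$ there is $X\in\mathcal D_{2n}$ such that no $V\in\mathcal C_{2n}$ satisfies $X\subset V\subset\Lambda X$. In particular, $\sigma_{d_{\rm SBM}}(\mathcal D_{2n},\mathcal C_{2n})=+\infty$.
\end{thm}

\noindent{\bf Relation to earlier work.}

(i) The lower bound in Theorem \ref{main} follows the strategy of \cite{DGRZ}, which combines John's theorem with ECH capacities. The idea that these capacities see volume scale by scale is central to \cite{CGH}. The main new point is the converse. We prove it with a variable-width version of the wrapping constructions of Traynor \cite{Tr} and Schlenk \cite{Sch}.

(ii) The quasi-flats of \cite{CGH} have multiplicative constants that depend on the rank, and their upper bounds come from inclusions. It is shown there that inclusions do not compute $d_c$ coarsely in general. Theorem \ref{model} describes all of $\mathcal M_4$, with no multiplicative loss. Its last assertion is a continuous analogue of the universality of Kalton's interlacing graphs \cite[Theorem E]{BLMS}.

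(iii) For $n=2$, Theorem \ref{high} follows from \cite{DGRZ}. For $n\ge3$ we use the obstruction of \cite{GU} and a variant of the tubes and sinkholes of \cite{Usher} (see also \cite{FZ}). The new point is to keep the domain dynamically convex.

\begin{rmk}
Two natural extensions are not proved here. First, we do not know whether Theorem \ref{high} has an analogue for $d_c$ when $n\ge3$. Second, we do not know whether the upper bound in Theorem \ref{main} extends to non-toric domains in $\mathcal D_4$. The case $\nu=1$ would already bound the systolic ratio of dynamically convex spheres, which to our knowledge is open (see \cite{ABHS}). We have not tried to optimize the constants.
\end{rmk}

\section{Wrapping monotone toric domains}

For symplectic manifolds $U,V$ without boundary, write $U\preceq V$ if every compact subset of $U$ has a neighborhood that embeds symplectically into $V$. This relation is transitive. For $X,Y\in\mathcal M_4$, the extension after restriction principle \cite{EH} shows that $X\preceq Y$ implies $X\hookrightarrow\lambda Y$ for all $\lambda>1$. Note that $X_{a\Omega}=\sqrt a\,X_\Omega$ and $\vol(X_\Omega)={\rm area}(\Omega)$.

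\subsection{The profile of a region}
Let $\Omega$ be a monotone region. The area-preserving map
\[
p\mapsto(s,y)=(p_1-p_2,\min(p_1,p_2))
\]
carries $\Omega$ to a set $\{0\le y<m(s)\}$, where $m:\R\to[0,\infty)$. For $y\ge0$, the set $I_y=\{m>y\}$ is empty or a bounded open interval containing $0$. The \emph{profile} of $\Omega$ is the decreasing rearrangement $h:[0,\infty)\to[0,\infty)$ of $m$, defined by $\{h>y\}=[0,|I_y|)$.

If $s\in I_y$ and $0\le e\le y$, then $[s-e,s+e]\subset I_{y-e}$, by monotonicity of $\Omega$. Hence $h$ is $\frac12$-Lipschitz. Put
\[
\delta=h(0),\qquad \widehat\Omega=\{(x,y)\mid x\ge0,\ 0\le y<h(x)\},\qquad A_\Omega(t)=\int_0^th.
\]
Then $[0,\delta)^2\subset\Omega$. The function $A=A_\Omega$ is concave and eventually equal to ${\rm area}(\Omega)$, and
\begin{equation}\label{strip}
A(t)=\max_{|J|=t}\ {\rm area}\{p\in\Omega\mid p_1-p_2\in J\},
\end{equation}
where $J$ runs over measurable subsets of $\R$. This section proves the following.

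\begin{prop}\label{embed}
If $A_\Omega\le A_{\Omega'}$, then $X_\Omega\preceq X_{8\Omega'}$.
\end{prop}

\subsection{Merging the two arms}
We start with a form of Traynor's trick \cite{Tr,Sch}.

\begin{lem}\label{nested}
Let $(U_y)_{y\ge0}$ and $(U'_y)_{y\ge0}$ be families of bounded open convex subsets of $\R^2$, possibly empty. Assume that $U_y=\bigcup_{z>y}U_z$, $U'_y=\bigcup_{z>y}U'_z$ and ${\rm area}(U_y)={\rm area}(U'_y)$. Let $f\ge0$ be a continuous function on a symplectic manifold. Then
\[
\{(u,w)\mid u\in U_{f(w)}\}\preceq\{(u,w)\mid u\in U'_{f(w)}\}.
\]
\end{lem}

\begin{proof}
A compact subset of the left side is covered by finitely many sets ${\rm int}\,D_i\times\{f<y_i\}$. Here $y_1>\dots>y_k$, and the $D_i\subset U_{y_i}$ are smooth closed convex discs with $D_i\subset{\rm int}\,D_{i+1}$. Choose inductively discs $D_i'\subset U'_{y_i}$ with the same areas, nested in the same way. By Moser's argument, an area-preserving diffeomorphism $\psi$ of $\R^2$ takes each $D_i$ to $D_i'$. The required embedding is $\psi\times{\rm id}$.
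\end{proof}

Let $\square=(0,1)^2$. For $O\subset\R^2$ open, give $O\times\square$ the form $dp_1\wedge d\theta_1+dp_2\wedge d\theta_2$. Let $\Omega^\circ$ be the interior of $\Omega$ in $\R^2$. Applying Lemma \ref{nested} in each factor of $\C^2$ replaces discs by rectangles. Together with action-angle coordinates, this gives
\begin{equation}\label{traynor}
X_\Omega\preceq\Omega^\circ\times\square\preceq X_\Omega.
\end{equation}

\begin{lem}\label{arms}
$X_{\widehat\Omega}\preceq X_\Omega\preceq X_{2\widehat\Omega}$.
\end{lem}

\begin{proof}
Let $O=\{0<y<m(s)\}$. Take a smooth function $\varphi$, uniformly close to $\max(-s,0)$, with $-1\le\varphi'\le0$. The formulas
\[
s=p_1-p_2,\quad y=p_2-\varphi(s),\quad \eta=\theta_1+\theta_2,\quad \xi=\theta_1+\varphi'(s)(\eta-1)
\]
define a diffeomorphism $\Phi$ of $\R^4$ with $ds\wedge d\xi+dy\wedge d\eta=\sum dp_j\wedge d\theta_j$. For a close enough approximation, $p\mapsto(s,y)$ takes a given compact subset of $\Omega^\circ$ into $O$, and its inverse takes a given compact subset of $O$ into $\Omega^\circ$.

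Since $\xi$ is a convex combination of $\theta_1$ and $1-\theta_2$, the condition $\theta\in\square$ gives $(\xi,\eta)\in(0,1)\times(0,2)$. Compose $\Phi$ with $(y,\eta)\mapsto(2y,\eta/2)$, and then apply Lemma \ref{nested} in the $(s,\xi)$-plane. We get
\[
\Omega^\circ\times\square\preceq\{0<y<2m(s)\}\times\square\preceq\{x>0,\ 0<y<2h(x)\}\times\square\preceq X_{2\widehat\Omega}.
\]

Conversely, Lemma \ref{nested} gives $\widehat\Omega^\circ\times\square\preceq O\times\square$. The map $\Phi^{-1}$ stays injective on $O\times\square$ when $\theta$ is reduced modulo $\Z^2$, since $\theta_1+\theta_2$ modulo $1$ determines $\eta$, and then $\theta_1$ modulo $1$ determines $\xi$. So $O\times\square\preceq X_\Omega$. Now use \eqref{traynor}.
\end{proof}

\subsection{Wrapping one arm into another}

\begin{lem}\label{wrap}
Let $h_0:[0,\infty)\to[0,\infty)$ be continuous, nonincreasing and compactly supported, with $h_0(0)>0$. Put $\Omega_0=\{x\ge0,\ 0\le y<h_0(x)\}$ and $A_0(t)=\int_0^th_0$. If $A_0\le A_\Omega$, then $X_{\Omega_0}\preceq X_{4\widehat\Omega}$.
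\end{lem}

\begin{proof}
Fix $x_0>0$ with $h_0(x_0)>0$. By \eqref{traynor}, it suffices to embed the part of $\Omega_0^\circ\times\square$ where $x<x_0$.

\emph{Step 1: the length of one turn.} Define $z(x)$ on $[0,x_0]$ by $A(z(x))=\frac12A_0(x)$, and put $a(x)=h(z(x))>0$. Then $z(x)\le x$ and $z'=h_0/(2a)$. By concavity,
\[
x\,a(x)\ge A(x)-A(z(x))\ge\tfrac12A_0(x)\ge\tfrac12x\,h_0(x),
\]
so $h_0\le2a$. Also $h_0(0)\le\delta$. Therefore
\[
\Gamma(x):=\Big(h_0(0)+\int_0^x\frac{h_0}{a},\ a(x)+h_0(x)\Big)\le\big(\delta+2z,\ 3h(z)\big),\qquad z=z(x).
\]
We claim that $\Gamma(x)\in4\widehat\Omega$. It is enough to check that $h(\frac{\delta+2z}4)>\frac34h(z)$. If $z\ge\delta/2$, this holds because $\frac{\delta+2z}4\le z$. If $z<\delta/2$, then $\frac{\delta+2z}4<\frac\delta2$, and the Lipschitz bound gives $h(\frac{\delta+2z}4)>\frac34\delta$.

The condition $\Gamma([0,x_0])\subset4\widehat\Omega$ is open. Keeping it, we replace $a$ by a smooth positive function, and $h_0$ by a slightly larger smooth nonincreasing function that is constant near $0$.

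\emph{Step 2: the embedding.} Put $\tau(x)=\int_0^x1/a$. Define $b$ by $b(\tau(x))=h_0(x)$, with $b=h_0(0)$ on $(-\infty,0]$. Let $G(v)=\int_0^vb(r-1)\,dr$. For $0<x<x_0$, $0<y<h_0(x)$ and $(\xi,\eta)\in\square$, set $v=\tau(x)+1-\eta$ and
\[
p_1=G(v),\quad \theta_1=\frac y{G'(v)},\quad p_2=a(x)(1-\xi)+y,\quad \theta_2=\tau(x)\bmod1.
\]
This map is symplectic, because
\[
dp_1\wedge d\theta_1=d\tau\wedge dy+dy\wedge d\eta,\qquad dp_2\wedge d\theta_2=dx\wedge d\xi+dy\wedge d\tau.
\]
Since $v-1<\tau(x)$, we have $G'(v)\ge h_0(x)>y$, so $0<\theta_1<1$.

The map is injective. Indeed, $(p_1,\theta_1)$ determines $v$ and $y$. Then $\theta_2$ and the inequalities $v-1<\tau<v$ determine $\tau$, hence $x$ and $\eta$. Finally $p_2$ determines $\xi$.

We have $0<p_1<G(\tau(x)+1)=h_0(0)+\int_0^xh_0/a$ and $0<p_2<a(x)+h_0(x)$. Thus $p\le\Gamma(x)$, and the image lies in $X_{4\widehat\Omega}$.
\end{proof}

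\begin{proof}[Proof of Proposition \ref{embed}]
Lemmas \ref{arms} and \ref{wrap} give $X_\Omega\preceq X_{2\widehat\Omega}\preceq X_{8\widehat{\Omega'}}\preceq X_{8\Omega'}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

We use the following facts from \cite{Hut11,CCFHR}. ECH capacities are monotone under $\preceq$, and $c_k(\lambda X)=\lambda^2c_k(X)$. For the ellipsoid $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b<1\}$, the numbers $c_0,c_1,\dots$ are the numbers $ia+jb$ with $i,j\in\Z_{\ge0}$, in increasing order and with repetitions.

Let $\Delta$ be a concave rational polygon, meaning that its complement in the quadrant is convex and its edges have rational slopes. Its weight expansion cuts it into triangles $T_i$, each an integral affine image of the standard right triangle with legs $w_i$, and
\begin{equation}\label{weights}
c_k(X_\Delta)=\max\Big\{\sum d_iw_i\ \Big|\ d_i\in\Z_{\ge0},\ \sum(d_i^2+d_i)\le2k\Big\}.
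\end{equation}

\subsection{ECH capacities from the profile}
For real $\kappa>0$, let $t_\kappa=t_\kappa(\Omega)$ be the unique positive solution of
\[
t^2=\kappa A_\Omega(t).
\]
It exists because $A(t)/t^2$ decreases strictly from $\infty$ to $0$. For the same reason, $A_\Omega\le A_{\Omega'}$ if and only if $t_\kappa(\Omega)\le t_\kappa(\Omega')$ for all $\kappa$. We have $t_\kappa(a\Omega)=a\,t_\kappa(\Omega)$. As functions of $\kappa$,
\begin{equation}\label{mono}
t_\kappa\text{ and }t_\kappa^2/\kappa\text{ are nondecreasing,}\qquad t_\kappa/\kappa\text{ is nonincreasing and at most }\delta,
\end{equation}
because $t_\kappa/\kappa=A(t_\kappa)/t_\kappa$. The bound $h(x)\ge\delta-x/2$ gives $t_1\ge\frac45\delta$. Hence $t_{\lfloor\kappa\rfloor}\le t_\kappa\le2t_{\lfloor\kappa\rfloor}$ for $\kappa\ge1$, and $\kappa t_1\le t_\kappa\le2\kappa t_1$ for $\kappa\le1$. It follows that
\begin{equation}\label{integers}
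\sup_{\kappa>0}\frac{t_\kappa(\Omega)}{t_\kappa(\Omega')}\le2\sup_{k\in\Z_{\ge1}}\frac{t_k(\Omega)}{t_k(\Omega')}.
\end{equation}

\begin{prop}\label{ech}
For every integer $k\ge1$, we have $E(t_k/k,t_k)\preceq X_{4\Omega}$ and
\[
\tfrac14t_k\le c_k(X_\Omega)\le12\,t_k.
\]
\end{prop}

\begin{proof}
Write $t=t_k$ and $r=t/k=A(t)/t$. For $h_0(x)=(t-x)_+/k$, concavity gives $A_0(x)\le\min(x/t,1)A(t)\le A(x)$. Lemmas \ref{wrap} and \ref{arms} then give the embedding. The lower bound follows, since $c_k(E(t/k,t))=t$.

For the upper bound, let $K$ be the closed convex hull of $[0,\infty)^2\setminus\Omega$. For $p\in\Omega^\circ$, the set $K$ lies in the half-plane $\{q\mid q_1/p_1+q_2/p_2\ge1\}$. As $\Omega$ is open and monotone, $K$ is therefore disjoint from $\frac12\Omega$. So for each $\ep>0$ there is a concave rational polygon $\Delta$ with $\Delta\subset\Omega\subset(2+\ep)\Delta$.

On a triangle $T_i$ of its weight expansion, each coordinate $p_j$ is nonnegative and ranges over an interval of length at least $w_i$. A slab of relative width $\rho$ contains at most the fraction $2\rho$ of the area of a triangle. Hence $T_i\cap\{p_j\le r\}$ has area at most $rw_i$, and $T_i\cap\{\min(p_1,p_2)>r\}$ has area at least $\frac12(w_i-4r)_+^2$. Since $r\ge h(t)$, summing over $i$ gives
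\[
\frac12\sum(w_i-4r)_+^2\le\int_0^\infty(h-r)_+\le A(t)=\frac{t^2}k.
\]
In \eqref{weights} we have $\sum d_i\le k$ and $\sum d_i^2\le2k$. By Cauchy--Schwarz,
\[
\sum d_iw_i\le4rk+\sum d_i(w_i-4r)_+\le4t+2t.
\]
Thus $c_k(X_\Omega)\le6(2+\ep)t$ for every $\ep>0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X=X_\Omega$ and $Y=X_{\Omega'}$. Proposition \ref{ech} gives $t_k(\Omega)\le48\,t_k(\Omega')$ for all $k$. By \eqref{integers}, $A_\Omega\le A_{96\Omega'}$. Proposition \ref{embed} gives $X\preceq\sqrt{768}\,Y$, and $768<28^2$. The bounds on $d_c$ follow by scaling and by monotonicity of the $c_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c=c_1(X)$ and $V=\vol(X)$.

\emph{Upper bound.} Let $X=X_\Omega$. Since $[0,\delta)^2\subset\Omega$, we have $\delta\le c$, so $A_\Omega(t)\le\min(ct,V)$. Let $\Omega'$ be the triangle of $E(4c,4\nu c)$. Its area is $8\nu c^2\ge V$, and its profile decreases linearly to $0$ from $4\nu c/(\nu+1)\ge2c$. Hence $A_{\Omega'}(t)\ge\min(ct,V)$. Propositions \ref{embed} and \ref{ech} give
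\[
E\Big(\frac{t_\nu}{4\nu},\frac{t_\nu}4\Big)\preceq X\preceq E(32c,32\nu c).
\]
These two ellipsoids are dilates of each other. Comparing $X$ with their geometric mean yields
\begin{equation}\label{upper}
d_c(X,\mathcal C_4)\le\frac14\log\frac{128\,\nu c}{t_\nu}\le\beta(X)+\frac14\log1536<\beta(X)+2.
\end{equation}

\emph{Lower bound.} If $\nu=1$, then $\beta(X)=0$. So assume $\nu\ge2$, which gives $4V\ge\nu c^2$. Suppose $d_c(X,\mathcal C_4)<\log\lambda$. By the symplectic John theorem \cite[Section 2]{DGRZ}, each element of $\mathcal C_4$ is within $\log2$ of an ellipsoid. So, with $s=4\lambda^2$, there is $E=E(a,b)$ with $a\le b$ and
\[
c\le sa,\qquad 2V\le s^2ab,\qquad L:=c_\nu(E)\le s\,c_\nu(X).
\]
At least $\nu+1$ pairs $(i,j)$ satisfy $ia+jb\le L$. If $L<b$, this gives $L\ge\nu a\ge\nu c/s$. If $L\ge b$, it gives
\[
\nu\le\Big(\frac La+1\Big)\Big(\frac Lb+1\Big)-1\le\frac{3L^2}{ab}\le\frac{6s^2L^2}{\nu c^2}.
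\]
In both cases $\nu c\le\sqrt6\,sL\le16\sqrt6\,\lambda^4c_\nu(X)$. Since $16\sqrt6<e^4$, we get $\beta(X)\le\log\lambda+1$.
\end{proof}

\subsection{Proofs of the corollaries}
We keep the notation $c$ and $V$. By Proposition \ref{ech} and \eqref{mono}, $\delta\le c\le12\delta$. We write $\asymp$ for equality up to universal factors.

\begin{proof}[Proof of Corollary \ref{cor-p}]
Rescale to $\Omega=\{x^p+y^p<2\}$, so that $\delta=1$. By Stirling's formula,
\[
V=2^{2/p}\,\frac{\Gamma(1+1/p)^2}{\Gamma(1+2/p)}\sim\sqrt{\pi/p}.
\]
So $\nu\asymp p^{-1/2}$. Since $\Omega\subset\{xy<1\}$, we have $m(s)\le\min(1,1/|s|)$, and thus $A(t)\le2+2\log t$ for $t\ge1$. On the other hand, $\cosh v\le e^{v^2/2}$ gives
\[
x^p+(ex)^{-p}=2e^{-p/2}\cosh\big(p(\log x+\tfrac12)\big)\le2
\qquad\text{if }0\le\log x\le p^{-1/2}-\tfrac12.
\]
For small $p$, it follows that $\Omega$ contains $\{1<x<\nu,\ 0\le y<1/(ex)\}$. By \eqref{strip}, $A(t)\ge e^{-1}\log t$ for $1\le t\le\nu$. By \eqref{mono}, $\frac45\sqrt\nu\le t_\nu\le\nu$. Hence $c_\nu^2\asymp t_\nu^2=\nu A(t_\nu)\asymp\nu\log\nu$, and $\beta=\frac18\log(\nu/\log\nu)+O(1)$. Now apply Theorem \ref{main}.
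\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-CE}]
Let $a,b$ be the intercepts of $\Omega$ with the axes, and put $L=a+b$. Then ${\rm Ru}(\partial X)=L$ by \cite{Hut22}. A simple orbit has action $a$, $b$ or $v\cdot p$, where $p$ is on the outer boundary of $\Omega$ and the normal $v$ lies in $\Z_{>0}^2$. So $T_{\min}\ge\delta$, and $c_{\rm CE}\ge L\delta/(2V)$.

The profile is supported in $[0,L]$, so $A(t)\ge V\min(1,t/L)$. If $t_\nu\ge L$, then $V\ge\delta^2$ gives $(\nu c/t_\nu)^2=\nu c^2/V\le2+c^2/V\le146$. Otherwise $t_\nu\ge\nu V/L$, and $\nu c/t_\nu\le cL/V\le24\,c_{\rm CE}$. In both cases $\nu c/t_\nu\le24(1+c_{\rm CE})$. The first inequality in \eqref{upper} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{model}}

\begin{proof}
For $X=X_\Omega$ and $x\ge0$, define
\[
u_X(x)=\tfrac14\log\big(t_\kappa(\Omega)^2/\kappa\big),\qquad\kappa=e^{4x}.
\]
Then $u_X\in\mathcal F$, by \eqref{mono} and the bound $A\le\vol(X)$. For $Y=X_{\Omega'}$ we have $u_X-u_Y=\frac12\log(t_\kappa(\Omega)/t_\kappa(\Omega'))$. Put $D=\|u_X-u_Y\|_\infty$. Proposition \ref{ech} and \eqref{integers} give $D\le d_c(X,Y)+\frac12\log96$. Proposition \ref{embed} and \eqref{integers} give $d_c(X,Y)\le D+\log4$. This proves the first assertion.

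Next let $u\in\mathcal F$. After an arbitrarily small change, $u$ is eventually constant. For $\kappa=e^{4x}\ge1$, put $T_\kappa=e^{2u(x)+2x}$. Then $T_\kappa$ increases, $T_\kappa/\kappa$ is nonincreasing, and $T_\kappa^2/\kappa$ is nondecreasing and eventually equal to a constant $S$. The function
\[
B(t)=\min\Big\{T_1t,\ S,\ \inf_{\kappa\ge1}\frac{T_\kappa}\kappa(T_\kappa+t)\Big\}
\]
is concave and nondecreasing, with $B(0)=0$. The monotonicity properties of $T_\kappa$ give
\[
T_\kappa^2/\kappa\le B(T_\kappa)\le2T_\kappa^2/\kappa.
\]
In particular, $B$ is eventually constant. Let $B'$ be its right derivative. Then $\Omega=\{x\ge0,\ 0\le y<B'(x)\}$ is a monotone region of height at most $T_1$, and $B(t)$ is the area of $\Omega\cap\{x<t\}$.

Slicing horizontally in \eqref{strip} gives $A\le B$. Taking $J=(-T_1,t)$ gives $B(t)\le A(t+T_1)\le2A(t)$ for $t\ge T_1$. So $A(T_\kappa)$ is within a factor $2$ of $T_\kappa^2/\kappa$. Since $A(t)/t$ is nonincreasing, $\frac12T_\kappa\le t_\kappa\le2T_\kappa$. Hence $\|u_{X_\Omega}-u\|_\infty\le\frac12\log2<\frac12$.

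Finally, let $(\{z_0,\dots,z_N\},d)$ be a metric space of diameter $R>0$. For a point $z$ of it, put
\[
u_z(2Rj)=Rj+d(z,z_j),\qquad j=0,\dots,N.
\]
Interpolate linearly, and extend by a constant. The increments lie in $[0,2R]$, so $u_z\in\mathcal F$. By the triangle inequality, $\|u_z-u_{z'}\|_\infty=d(z,z')$. Realize each $u_z$ within $\frac12$ by a domain in $\mathcal M_4$, and approximate that domain by a dynamically convex one. The total error can be kept below $4$, as $1+\log10<4$.
\end{proof}

\section{Proof of Theorem \ref{high}}

The case $n=2$ follows from $\sigma(\mathcal D_4,\mathcal C_4)=+\infty$, so let $n\ge3$. We build a domain whose boundary has a long, nearly conical part. On that part the flow is almost periodic, with tiny action and large index. A shallow dent then creates a class in symplectic homology that no convex domain can carry.

\subsection{Background}
We use the following standard facts.

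\begin{enumerate}
\item[(F1)] (\cite[Section 2]{GU}.) A star-shaped domain $U$ with nondegenerate boundary has filtered positive $S^1$-equivariant symplectic homology groups $CH^L(U)$. They are computed, together with the ranks of the maps $CH^L(U)\to CH^{L'}(U)$, by a complex over $\mathbb Q$ generated by the good Reeb orbits, graded by index and filtered by action. Embeddings into the interior induce contravariant functorial maps. For $a<b$, the inclusion $aU\subset bU$ induces the map $CH^{L/b^2}(U)\to CH^{L/a^2}(U)$.
\item[(F2)] (\cite{HZ}.) On the boundary of a smooth convex domain, every closed orbit has action at least the Gromov width of the domain.
\item[(F3)] (\cite{SZ,Long}.) The mean index $\widehat\mu$ of a symplectic path is continuous in the path and monotone in the generating quadratic Hamiltonian. For a closed Reeb orbit in $\R^{2n}$, it differs by at most $n-1$ from the Conley--Zehnder index, taken lower semicontinuous in the degenerate case.
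\item[(F4)] (\cite{Yorke}.) A nonconstant periodic orbit of an $\ell$-Lipschitz vector field on Euclidean space has period at least $2\pi/\ell$.
\end{enumerate}
The mean index of a Reeb orbit can be computed from the linearized flow in $\R^{2n}$ of any Hamiltonian defining the hypersurface, since the flow and normal directions contribute only a unipotent block.

\subsection{The domain}
Write points of $\C^n$ as $(z_0,w)$, with $w=(z_1,\dots,z_{n-1})$. Put $x_j=\pi|z_j|^2$, $s=x_1+x_2$ and $q=x_2-x_1$. Let $Z$ be the radial Liouville field, so that $Zx_j=x_j$.

Set $\eta=1/(300\Lambda^2)$. For $\alpha>0$ small enough, there is a smooth function $a\ge0$ with compact support in $(\log3,\log\frac1\alpha)$ and $|a'|<\eta$, whose only critical point in $\{a>0\}$ is a nondegenerate maximum of value $1-\eta$. Fix such $\alpha$ and $a$.

Choose a smooth convex function $\rho$ with $\rho=0$ on $(-\infty,1]$ and $\rho'=2$ on $[2,\infty)$. Choose a smooth nonincreasing function $b$ with $b'=-2$ on $[0,2]$ and $b=0$ on $[3,\infty)$. Define
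\[
H(w)=q-\rho(q+\alpha s)+b(s)-\sum_{j\ge3}x_j.
\]
Since $q-\rho(q+\alpha s)\le2-\alpha s$, the function $H$ tends to $-\infty$ at infinity. With $v=q+\alpha s$,
\[
H-ZH=\big(v\rho'(v)-\rho(v)\big)+\big(b(s)-sb'(s)\big)\ge0.
\]

The only critical point of $H$ is $0$. Indeed, at a critical point $x_j\,\partial_{x_j}H=0$ for all $j$, so $x_j=0$ for $j\ge3$. Moreover,
\[
\partial_{x_1}H=-1+(1-\alpha)\rho'+b',\qquad\partial_{x_2}H=1-(1+\alpha)\rho'+b'.
\]
If both vanish, adding them gives $\rho'=b'=0$, a contradiction. If $x_2=0$, then $\rho'=0$ and $\partial_{x_1}H<0$. If $x_1=0$, then $b'=-2$ or $\rho'=2$, so $\partial_{x_2}H<0$.

Fix an integer $K\ge2$ with $\|{\rm Hess}\,H\|<2\pi K$ on a closed ball containing $\{H\ge-1\}$. Put $N=10nK$ and
\[
P=Nx_0+x_1-x_2+\sum_{j\ge3}x_j.
\]
On $W=\{s>3,\ q+\alpha s<1\}\subset\C^n$ we have $Nx_0-H=P$.

The field $Z$ and the Hamiltonian flow of $P$ generate a free proper action of $\R\times S^1$ on $\{z_1\ne0\}$. Consider the class of a point with $x_1=x_2$ and all other $x_j=0$. There $P=0$ and $dP\ne0$, so the quotient has local coordinates $(P/s,y)$ centered at this class, with $y\in\R^{2n-3}$. Put
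\[
g=1-a(\log s)\,\chi(y)\,\psi(P/s).
\]
Here $\chi,\psi$ are bump functions with values in $[0,1]$, and $\psi=1$ near $0$. The only critical point of $\chi$ in $\{\chi>0\}$ is a nondegenerate maximum $\chi(0)=1$. We take the supports so small that $1-g$ has compact support in $W\cap\{z_1\ne0\}$. Then $g$ is $S^1$-invariant, $\eta\le g\le1$, and $g-Zg=1-(a-a')\chi\psi>0$.

Finally, for $\ep>0$ small compared with all previous choices, let
\[
F=Nx_0-H-\ep g,\qquad X=\{F\le0\}.
\]
On $\{F=0\}$ we have
\begin{equation}\label{ZF}
ZF=(H-ZH)+\ep(g-Zg)>0.
\end{equation}
So $X$ is a compact smooth star-shaped domain. It contains a ball about $0$ that does not depend on $\ep$.

\subsection{Its closed orbits}

\begin{lem}\label{orbits}
For small $\ep$, the domain $X$ is dynamically convex, and $\partial X$ has a simple nondegenerate orbit $\gamma$ of action $\ep\eta$. Every other closed orbit $\zeta$ of action less than $\ep/2$, including the multiple covers of $\gamma$, satisfies $|\widehat\mu(\zeta)-\widehat\mu(\gamma)|\ge14n$.
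\end{lem}

\begin{proof}
Let $\zeta$ be a closed orbit of the flow of $F$ on $\partial X$, with period $T$ (not necessarily minimal). Its action is $\int_0^TZF\,dt$. On $X$, the Hessians of $F$ and $Nx_0$ differ by at most $2\pi K$. By (F3), $|\widehat\mu(\zeta)-2NT|\le2nKT$, that is,
\begin{equation}\label{mean}
1.8\,NT\le\widehat\mu(\zeta)\le2.2\,NT.
\end{equation}
The flow preserves $g$, because $F=P-\ep g$ near the support of $dg$. So there are two cases.

\emph{Case 1: $g=1$ on $\zeta$.} Then $dg=0$ along $\zeta$, and by \eqref{ZF} the action is at least $\ep T$. The component $w$ is an orbit of $-H$. So either $T\ge1/K$, by (F4), or $w\equiv0$. Near $w=0$, the domain $X$ agrees with the ellipsoid
\[
\{Nx_0+3x_1+x_2+\dots+x_{n-1}\le b(0)+\ep\}.
\]
Hence the orbits with $w\equiv0$ have index at least $n+1$.

\emph{Case 2: $g<1$ on $\zeta$.} Then $z_1$ turns with speed $2\pi+O(\ep)$, so $T\ge\frac12\ge1/K$. Along $\zeta$, the function $P=\ep g$ equals a small constant $c$, so $\psi=1$ nearby. The reduced space $\{P=c\}/S^1$ has coordinates $(\log s,y)$, and $\zeta$ projects to a periodic orbit of the Hamiltonian $\ep a\chi$. Its vector field has Lipschitz constant $O(\ep)$, uniformly in $c$.

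If $T<2$, then by (F4) the projection is constant, and so it is the maximum point of $a\chi$. Over this point, $\partial X$ contains a single circle $\gamma$, on which $g=\eta$ and $dg=0$. It has period $1$ and action $\ep\eta$. Its linearized return map is the exponential of an invertible matrix of size $O(\ep)$, so $\gamma$ is nondegenerate. Thus in this case $\zeta=\gamma$ or $T\ge2$.

Whenever $T\ge1/K$, \eqref{mean} gives $\widehat\mu(\zeta)\ge18n$. By (F3) and Case 1, $X$ is dynamically convex. An orbit $\zeta\ne\gamma$ of action less than $\ep/2$ has $T<\frac12$ or $T\ge2$. By \eqref{mean}, $|\widehat\mu(\zeta)-\widehat\mu(\gamma)|\ge0.7N\ge14n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $X'$ be a sufficiently $C^\infty$-small nondegenerate perturbation of $X$. Its orbits of action at most $\ep/3$ are close to orbits of $X$. Exactly one of them, $\gamma'$, is close to $\gamma$. It is simple, hence good, and has action less than $2\ep\eta$. By Lemma \ref{orbits} and (F3), none of the others has index within $1$ of that of $\gamma'$. Put $L=\ep/27$, so that $2\ep\eta<L/(4\Lambda^2)$ and $9L=\ep/3$. By (F1), the map
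\begin{equation}\label{nonzero}
CH^{L/(4\Lambda^2)}(X')\to CH^{9L}(X')
\end{equation}
is nonzero.

Suppose that $X\subset V\subset\Lambda X$ with $V$ symplectically convex. Exhaust its convex model by smooth convex domains with nondegenerate boundary. For one of them, $V'$, the inclusion $\frac13X'\subset2\Lambda X'$ factors through $V'$ by symplectic embeddings into the interiors. By (F1), the map \eqref{nonzero} factors through $CH^L(V')$.

The Gromov width of $V'$ is at least that of $\frac13X'$, which is bounded below independently of $\ep$. For small $\ep$, (F2) therefore gives $CH^L(V')=0$. This is a contradiction.
\end{proof}

\end{document}
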